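\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\qed}{\hfill\ensuremath{\Box}\medskip}
\newenvironment{proof}{\noindent\emph{Proof. }}{\qed}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lookup}{\ensuremath{\textsc{Lookup}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Subquadratic Boolean Circuits for Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the circuit complexity of edit distance, that is, the number of Boolean gates needed to find how many insertions, deletions, and substitutions separate two strings. For strings of length $n$ over an alphabet of polynomial size and any constant $\epsilon>0$, we construct circuits of size
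$$
O\left(\frac{n^2}{\log^{1-\epsilon} n}\right).
$$
The same bound holds for the length of a longest common subsequence. To our knowledge, no circuits of size $o(n^2)$ were known for either problem, even for binary strings. The construction carries out a Four Russians speed-up without random access, by combining short summaries of blocks with recent circuits for sparse linear maps.
\end{abstract}

\section{Introduction}
In the \emph{edit distance problem} we receive two strings $P$ and $Q$ and must find the length of a shortest sequence of single-character insertions, deletions, and substitutions that turns $P$ into $Q$. Forbidding substitutions gives a problem equivalent to finding the length of a \emph{longest common subsequence} (LCS). These are the two basic measures of string similarity, used for instance in genome analysis, file comparison, and spelling correction.

Let both strings have length $n$. The dynamic program of Wagner and Fischer~\cite{WF} computes the distance between every prefix of $P$ and every prefix of $Q$ in $O(n^2)$ time. Neighbouring entries of its table differ by at most $1$, so it is enough to store differences. For a constant size alphabet this gives a Boolean circuit with $O(n^2)$ gates.

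On a random access machine one can do better. Masek and Paterson~\cite{MP} applied the \emph{Four Russians technique}~\cite{ADKF}: they cut the table into blocks of side $\Theta(\log n)$ and handle each block with one lookup in a precomputed table. With logarithmic word size and a constant size alphabet this takes $O(n^2/\log^2 n)$ time. Bille and Farach-Colton~\cite{BFC} and Grabowski~\cite{Grabowski} extended the speed-up to general alphabets at the cost of $\log\log n$ factors. Saving a sufficiently large power of $\log n$ would imply new circuit lower bounds~\cite{AHVW}.

These algorithms depend on a lookup being cheap, and in a circuit it is not. The standard way to perform many lookups in a circuit is to sort them~\cite{Paul}. Even with an optimal sorting network~\cite{AKS}, a lookup on $\Theta(\log n)$ bits then costs $\Theta(\log^2 n)$ gates, which is the cost of filling in the block directly. The whole gain of Masek and Paterson is therefore lost. As far as we know, it has remained open whether edit distance has circuits of size $o(n^2)$.

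Throughout, a \emph{Boolean circuit} has gates of fan-in at most $2$ and unrestricted fan-out, and its \emph{size} is its number of gates. Characters are given in binary with $O(\log n)$ bits each. All circuits are deterministic and correct on every input.

\subsection{Results}
We show that almost a full logarithmic factor can be saved.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$ be a constant. For strings $P$ and $Q$ of length $n$ over an alphabet of size $n^{O(1)}$, there are Boolean circuits of size $O(n^2/\log^{1-\epsilon}n)$ that compute
\begin{itemize}
\item[(i)] the edit distance between $P$ and $Q$, and
\item[(ii)] the length of a longest common subsequence of $P$ and $Q$.
\end{itemize}
\end{theorem}

The exponent $1$ is a natural limit. A machine with $w$-bit words can evaluate a given circuit on $w$ inputs simultaneously in constant time per gate. Circuits of size $o(n^2/\log n)$ would thus solve a batch of $\log n$ instances in $o(n^2/\log^2 n)$ time per instance, which is faster than Masek and Paterson. Theorem~\ref{thm:main} is within a factor $\log^\epsilon n$ of this point. It does not improve the running time on a random access machine, and we make no claim about Turing machines.

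\subsection{Techniques}
A lookup of Masek and Paterson takes two substrings and the values on the boundary of a block. We first remove the boundary from the lookup. The distances across a block form a Monge matrix that depends only on the substrings~\cite{AALM,CLZ}, and this matrix has a description of nearly linear length, as in Tiskin's theory of semi-local string comparison~\cite{Tiskin}. We show that a circuit of nearly linear size can apply such a description to a boundary. It remains to evaluate a fixed function on \emph{all pairs} of short substrings, using far fewer gates per output bit than there are bits in a substring.

This task is a thin rectangular matrix product. Coppersmith's algorithm~\cite{Coppersmith} loses a factor $\log^2 n$, which is more than we can gain. We use the tensor power of Sch\"onhage's identity~\cite{Schonhage} in the form studied by Alman and Vassilevska Williams~\cite{AVW}, where few multiplications are needed; see also~\cite{Thin}. The additions are then the bottleneck. They amount to applying set inclusion matrices, which takes $\Theta(\log n)$ additions per entry when done directly.

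Following the discovery of Fourier circuits of size $o(n\log n)$~\cite{OpenAI}, Alman~\cite{Alman} showed that a matrix with $t$ nonzeros per row and column can be applied to a batch of vectors with $\log^{O(1)}t$ operations per entry, and Ye~\cite{Ye} bounded the depth of this circuit. We cannot take $t=\Theta(\log n)$ here, since the bound on the batch size is then superpolynomial and the coefficients are rational numbers of unspecified length. We use the result only for a constant $t$. We rewrite the circuit in terms of sums and commutators, and apply the resulting expression recursively. This keeps the batch polynomial and lets us work in a small finite field.

The constants hidden in Theorem~\ref{thm:main} are very large, and the result is not intended for practical use.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and states the result on sparse matrices. Section~\ref{sec:blocks} introduces summaries of blocks, and Section~\ref{sec:reduction} uses them to reduce edit distance to all-pairs lookup. Section~\ref{sec:lookup} implements the lookup with special gates for inclusion matrices, and Section~\ref{sec:sparse} replaces these by ordinary gates.

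\section{Preliminaries}\label{sec:prelim}
Logarithms are to base $2$ and $[r]=\{1,\ldots,r\}$. For a condition $E$, we let $\mathbf{1}[E]$ be $1$ if $E$ holds and $0$ otherwise.

\subsection{Strings, Grids, and Squares}
Fix $\gamma\in\{1,2\}$. The \emph{grid} of $P$ and $Q$ has nodes $(i,j)$ for $0\le i,j\le n$, with $(0,0)$ at the top left. There are arcs of cost $1$ into $(i,j)$ from $(i-1,j)$ and from $(i,j-1)$. The diagonal arc from $(i-1,j-1)$ has cost $0$ if $P[i]=Q[j]$, in which case it is a \emph{match}, and cost $\gamma$ otherwise. Let $D(v)$ be the distance from $(0,0)$ to node $v$.

We use the following standard facts. For $\gamma=1$ the edit distance is $D(n,n)$, and for $\gamma=2$ the LCS length is $n-D(n,n)/2$. The values of $D$ at horizontally or vertically adjacent nodes differ by at most $1$. Appending the same character to both strings does not change the final distance. Our task is therefore to compute $D(n,n)$, and we may pad the strings.

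Consider a square subgrid of side $r$. Its \emph{inputs} $I_0,\ldots,I_{2r}$ are the nodes met when going up its left side and then right along its top. Its \emph{outputs} $O_0,\ldots,O_{2r}$ are the nodes met when going right along its bottom and then up its right side. The \emph{input differences} are the numbers $D(I_i)-D(I_{i-1})$, and the \emph{output differences} are the numbers $D(O_j)-D(O_{j-1})$. If the grid is tiled by equal squares, each input difference is either an output difference of the square above or to the left, or a known constant on the border of the grid.

\subsection{Arithmetic Circuits}
An \emph{arithmetic circuit} over the prime field $\F_p$ has gates computing $xy$ or $\alpha x+\beta y$, where $\alpha$ and $\beta$ are constants. Each gate can be simulated by $O(\log^2 p)$ Boolean gates. To compute $J$ \emph{copies} of a matrix $A$ is to apply $A$ to $J$ independent vectors, that is, to compute the linear map $I_J\otimes A$. We rely on the following result.

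\begin{theorem}[Alman~\cite{Alman}, as stated by Ye~{\cite[Lemma 15.2(a)]{Ye}}]\label{thm:sparse}
There is an absolute constant $C$ with the following property. Let $A$ be a rational $m\times m$ matrix with at most $t$ nonzero entries in each row and each column, and let $\lambda=\ceil{C\log^C(2t)}$. Then for some $J\ge1$, the matrix $I_J\otimes A$ is a product of at most $\lambda$ rational matrices that together have at most $\lambda Jm$ nonzero entries.
\end{theorem}

The factors need not be square. We will not need any bound on $J$, on the coefficients, or on the number of nonzeros in a single row or column of a factor.

\section{Manipulating Squares}\label{sec:blocks}
We now describe a square of side $r\ge2$ by $O(r\log r)$ bits and give a small circuit that moves differences across the square from this description.

\subsection{Step Functions}
By Batcher's network~\cite{Batcher}, we can sort $r$ records of $f$ bits with $O(rf\log^2 r)$ gates. A \emph{table} is a list of pairs (key, value) with nonnegative integer keys, in which the key $0$ occurs and equal keys have equal values. It represents the step function that maps $x$ to the value of the largest key not exceeding $x$.

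To evaluate a table on a list of arguments, tag each argument with its position and sort arguments and pairs together, placing pairs first in case of ties. A left-to-right sweep copies the latest value to each argument. Sorting by the tags then restores the original order. This is the usual evaluation by sorting, used for circuits by Paul~\cite{Paul} and for packed words in the \textsc{Map} operation of Bille~\cite{Bille}.

\begin{lemma}\label{lem:map}
A table with at most $r$ pairs can be evaluated on at most $r$ arguments with $O(rf\log^2 r)$ gates, if keys, values, and arguments have $f\ge\log r$ bits.
\end{lemma}

\subsection{Summaries}
Take a square of side $r$, and add to it the reverse of each horizontal and vertical arc, also with cost $1$. Let $H(i,j)$ be the distance from $I_i$ to $O_j$ in this graph. Then
\begin{equation}\label{eq:transfer}
D(O_j)=\min_{0\le i\le 2r}\bigl(D(I_i)+H(i,j)\bigr).
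\end{equation}
Indeed, along any arc, including a new one, $D$ increases by at most the cost of the arc. This gives ``$\le$''. A shortest path in the grid from $(0,0)$ to $O_j$ first meets the square in an input and then stays in the square. This gives ``$\ge$''.

For $i\in[2r]$ let $g_i(j)=H(i,j)-H(i-1,j)$. Consecutive inputs are joined by unit cost arcs in both directions, so $g_i(j)\in\{-1,0,1\}$. The graph is planar, and $I_{i-1},I_i,O_j,O_{j-1}$ lie in this cyclic order on its outer face. A path from $I_{i-1}$ to $O_j$ therefore shares a node with any path from $I_i$ to $O_{j-1}$. Exchanging the tails of two such shortest paths shows that
$$
H(i-1,j-1)+H(i,j)\le H(i-1,j)+H(i,j-1).
$$
Thus $g_i$ is non-increasing. Let $\alpha_i$ be the least $j$ with $g_i(j)\le0$ and $\beta_i$ the least $j$ with $g_i(j)=-1$, using $2r+1$ if there is no such $j$. We have
\begin{equation}\label{eq:steps}
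g_i(j)=1-\mathbf{1}[j\ge\alpha_i]-\mathbf{1}[j\ge\beta_i].
\end{equation}
The \emph{summary} of the square is the list of all numbers $H(0,j)$, $\alpha_i$, and $\beta_i$. It has $O(r\log r)$ bits and depends only on which diagonal arcs of the square are matches.

\begin{lemma}\label{lem:apply}
A Boolean circuit of size $O(r\log^4 r)$ computes the output differences of a square of side $r$ from its summary and its input differences.
\end{lemma}
\begin{proof}
Let $e_i(j)=D(I_i)-D(I_{i-1})+g_i(j)$, where \eqref{eq:steps} defines $g_i(j)$ also for $j=2r+1$. By \eqref{eq:transfer},
\begin{equation}\label{eq:prefix}
D(O_j)-D(I_0)=H(0,j)+\min_{0\le i\le 2r}\bigl(e_1(j)+\cdots+e_i(j)\bigr).
\end{equation}
Build a balanced binary tree of intervals over $[2r]$. For an interval $T$, let $F_T(j)$ be the pair consisting of the sum and the minimum prefix sum of $(e_i(j))_{i\in T}$, where the empty prefix is allowed. By \eqref{eq:steps}, $F_T$ is represented by a table with the $3|T|$ keys $0,\alpha_i,\beta_i$, for $i\in T$.

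We compute the tables of the leaves directly. At an internal node we evaluate the tables of both children on all keys of the node by Lemma~\ref{lem:map}. If the left and right child return $(s_1,m_1)$ and $(s_2,m_2)$, the new value is $(s_1+s_2,\min(m_1,s_1+m_2))$. All numbers have $O(\log r)$ bits, so each of the $O(\log r)$ levels uses $O(r\log^3 r)$ gates. Finally, we evaluate the root table on $0,\ldots,2r$, use \eqref{eq:prefix}, and subtract consecutive results.
\end{proof}

\section{From Edit Distance to All-Pairs Lookup}\label{sec:reduction}
For a fixed function $f:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}$, consider the following operation on two lists of $N$ strings of $\ell$ bits.
\begin{description}
\item[$\Lookup_f(x_1,\ldots,x_N;y_1,\ldots,y_N)$:] Return the $N^2$ bits $f(x_i,y_j)$.
\end{description}
In this section we assume that there are a constant $c\ge1$ and a non-decreasing function $q\ge1$ such that every $\Lookup_f$ with $N\ge2^{c\ell}$ has a Boolean circuit of size $q(\ell)N^2$.

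\subsection{Preprocessing}
Assume that $n$ is sufficiently large and set
$$
L=\ceil{\log n}^{40},\qquad
\nu=\ceil{\log(L+2)},\qquad
b=\floor{\frac{\log n}{2c\nu}},\qquad
s=b\ceil{\log n}^4.
$$
Then $b=\Theta(\log n/\log\log n)$, $s\ge\log^4 n$, and $L\ge s^8$. Pad the strings so that $s$ divides $n$. We tile the grid by squares of side $s$, called \emph{cells}, and each cell by squares of side $b$, called \emph{blocks}. Two levels of squares are also used for large alphabets in~\cite{BFC}.

As in Abrahamson's matching algorithm~\cite{Abrahamson}, we separate characters by frequency. A character is \emph{frequent} if it occurs more than $n/L$ times in $Q$, and \emph{rare} otherwise. Give the frequent characters distinct names from $[L]$. Form $P'$ and $Q'$ by replacing each frequent character by its name, each rare character of $P$ by $0$, and each rare character of $Q$ by $L+1$. The new characters have $\nu$ bits. We obtain them with $O(n\log^3 n)$ gates by sorting $Q$, counting its runs, and using Lemma~\ref{lem:map} to fetch the names.

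A cell is \emph{dirty} if it contains a match of a rare character, and \emph{clean} otherwise. In a clean cell, $P'$ and $Q'$ have exactly the same matches as $P$ and $Q$. Each position of $P$ takes part in at most $n/L$ matches of rare characters, so at most $n^2/L$ cells are dirty.

\subsection{A Circuit for the Grid}
The circuit has three parts.

\paragraph{Step 1: Summarize the Blocks}
Cut each of $P'$ and $Q'$ into $N=n/b$ pieces of $\ell=b\nu$ bits. Note that $2^{c\ell}\le\sqrt n\le N$. In the grid of $P'$ and $Q'$, each bit of the summary of a block is a fixed function of the two corresponding pieces. Hence $O(b\log b)$ \Lookup\ operations produce all of these summaries, using $O(N^2q(\ell)\,b\log b)$ gates.

\paragraph{Step 2: Summarize the Dirty Cells}
For each cell, sort its $2s$ original characters, marked with their string and with whether they are rare. The cell is dirty exactly when two adjacent records hold the same rare character and come from different strings.

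Next, make one record of $O(s\log n)$ bits per cell, holding its index, its dirty bit, and its two original substrings. Sort these records with the dirty cells first. For each of the first $\floor{n^2/L}$ records, compute the summary of the cell by the Floyd--Warshall algorithm, using $O(s^7)$ gates. Give the other records a dummy summary, and sort back by index.

The sorting takes $O(s\log^3 n)$ gates per cell. This step therefore has size
$$
O\left(\frac{n^2}{s^2}\cdot s\log^3 n+\frac{n^2}{L}\cdot s^7\right)=O\left(\frac{n^2}{\log n}\right).
$$

\paragraph{Step 3: Propagate the Differences}
Process the cells row by row. For each cell compute two candidates for its output differences. The first is obtained by applying Lemma~\ref{lem:apply} to its blocks, row by row, with the summaries from Step 1. It is correct if the cell is clean. The second is obtained by applying Lemma~\ref{lem:apply} to the whole cell with the summary from Step 2. It is correct if the cell is dirty. The dirty bit selects between them. At the end, $D(n,n)$ is $n$ plus the sum of the differences along the bottom row. This step uses $O(N^2b\log^4 b+(n^2/s)\log^4 s+n\log n)$ gates.

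\medskip
Adding up the three steps proves the following reduction.

\begin{lemma}\label{lem:reduction}
Suppose that every $\Lookup_f$ on $\ell$-bit strings with $N\ge2^{c\ell}$ has a Boolean circuit of size $q(\ell)N^2$, where $c\ge1$ is a constant and $q\ge1$ is non-decreasing. Then edit distance and LCS length have Boolean circuits of size
$$
O\left(\frac{n^2\,q(\log n)(\log\log n)^5}{\log n}\right).
$$
\end{lemma}

\section{Implementing \Lookup}\label{sec:lookup}
Let $h=\ceil{\ell/2}$ and let $p>h$ be a prime. Let $A$ be the $N\times4^h$ matrix whose $i$th row is the unit vector indexed by $x_i$. Let $B$ be the $4^h\times N$ matrix with $B_{z,j}=f(z,y_j)$, padded with zero rows if $\ell$ is odd. Both can be computed with $N2^{O(h)}$ Boolean gates, and the result of $\Lookup_f$ is the product $AB$ over $\F_p$.

For the moment we allow one additional type of gate. For $1\le k\le u$, the \emph{inclusion matrix} $W_{u,k}$ has a row for each $k$-subset of $[u]$ and a column for each $(k-1)$-subset. An entry is $1$ if the column set is contained in the row set and $0$ otherwise. An \emph{inclusion gate} applies $W_{u,k}$ to a vector. Its \emph{order} is $u$ and its \emph{volume} is
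$$
\vol(u,k)=\binom{u}{k-1}+\binom{u}{k}.
$$

\subsection{Sch\"onhage's Identity}
Take \emph{outer} variables $x_i,y_j$ for $i,j\in[3]$ and \emph{inner} variables $x'_{ij},y'_{ij}$ for $i,j\in[2]$. Extend the inner variables to $3\times3$ arrays of linear forms by
$$
x'_{3j}=-x'_{1j}-x'_{2j},\qquad y'_{i3}=-y'_{i1}-y'_{i2}\qquad(i,j\in[2]),
$$
and $x'_{i3}=y'_{3j}=0$ for $i,j\in[3]$. Let $\Gamma=\{0\}\cup[3]^2$ and define
$$
\phi_{(i,j)}=x_i+x'_{ij},\quad
\psi_{(i,j)}=y_j+y'_{ij},\quad
\phi_0=-(x_1+x_2+x_3),\quad
\psi_0=y_1+y_2+y_3.
$$
Every column of $x'$ and every row of $y'$ sums to zero. The mixed terms therefore cancel, and we get Sch\"onhage's identity~\cite{Schonhage}
\begin{equation}\label{eq:schonhage}
\sum_{e\in\Gamma}\phi_e\psi_e=\sum_{i,j\in[2]}x'_{ij}y'_{ij}.
\end{equation}
We write $\phi_e[x]$ for the coefficient of the variable $x$ in $\phi_e$, and similarly for $\psi_e$.

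\subsection{Multiplying a Tile}
Let $d=19h$, and let $\Lambda_k$ be the set of strings in $\Gamma^d$ with exactly $k$ zeros. For $1\le k\le h$,
\begin{equation}\label{eq:decay}
\frac{|\Lambda_{k-1}|}{|\Lambda_k|}=\frac{9k}{d-k+1}\le\frac12,
\qquad\text{so}\qquad
\sum_{k=0}^h|\Lambda_k|\le2|\Lambda_h|.
\end{equation}
A \emph{tile} is the product of a group $A'$ of $3^{d-h}$ rows of $A$ with a group $B'$ of $\binom dh3^{d-h}$ columns of $B$. It has $|\Lambda_h|$ entries. Index its rows by $\mathbf i\in[3]^{d-h}$ and its columns by pairs $(S,\mathbf j)$, where $S$ is an $h$-subset of $[d]$ and $\mathbf j\in[3]^{d-h}$. We compute a tile as follows.

\paragraph{Step 1: Encode}
A string $\xi$ of $d$ variables from the $x$-side with exactly $h$ inner variables corresponds to a triple $(S,\mathbf i,z)$. Here $S$ is the set of inner positions, $\mathbf i$ lists the indices of the outer variables, and $z\in([2]^2)^h$ lists the indices of the inner variables. Put $X(\xi)=A'_{\mathbf i,z}$. Similarly, for a string $\eta$ from the $y$-side corresponding to $(S,\mathbf j,z)$, put $Y(\eta)=B'_{z,(S,\mathbf j)}$. For each $\sigma\in\Lambda_0\cup\cdots\cup\Lambda_h$ compute
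$$
X_\sigma=\sum_\xi X(\xi)\prod_{r=1}^d\phi_{\sigma_r}[\xi_r],
\qquad
Y_\sigma=\sum_\eta Y(\eta)\prod_{r=1}^d\psi_{\sigma_r}[\eta_r],
$$
where the sums run over strings with exactly $h$ inner variables. This takes $2^{O(h)}$ gates for each group of rows or columns. The encoding of a group is shared by all tiles that use the group.

\paragraph{Step 2: Multiply}
Compute $M_\sigma=X_\sigma Y_\sigma$ for the same strings $\sigma$. A string $\tau\in\Lambda_h$ corresponds to a triple $(S,\mathbf i,\mathbf j)$, where $S$ is its set of zeros and $\mathbf i,\mathbf j$ list the two components of its other symbols. Let $Z_\tau$ be the sum of $M_\sigma$ over all $\sigma$ that agree with $\tau$ outside $S$. Every such $\sigma$ has at most $h$ zeros. We claim that
\begin{equation}\label{eq:tile}
Z_\tau=(A'B')_{\mathbf i,(S,\mathbf j)}.
\end{equation}
The coefficient of $X(\xi)Y(\eta)$ in $Z_\tau$ is
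$$
\prod_{r\in S}\Bigl(\sum_{e\in\Gamma}\phi_e[\xi_r]\psi_e[\eta_r]\Bigr)
\prod_{r\notin S}\phi_{\tau_r}[\xi_r]\psi_{\tau_r}[\eta_r].
$$
By \eqref{eq:schonhage}, the first product is $1$ if $\xi$ and $\eta$ have inner variables with equal indices at all positions of $S$, and $0$ otherwise. In the former case all their other variables are outer, because each string has only $h$ inner variables. The second product is then $1$ if the outer indices are $\mathbf i$ and $\mathbf j$, and $0$ otherwise. This proves \eqref{eq:tile}.

\paragraph{Step 3: Decode}
Let $M^{(k)}$ be the vector $(M_\sigma)_{\sigma\in\Lambda_k}$. Let $U_k$ be the $0/1$ matrix with rows $\Lambda_k$ and columns $\Lambda_{k-1}$ that has a $1$ when the row is obtained by changing one symbol of the column to zero. Compute
$$
Z^{(0)}=M^{(0)},\qquad
Z^{(k)}=M^{(k)}+\frac{1}{h-k+1}\,U_kZ^{(k-1)}\quad(1\le k\le h).
$$
The divisions are possible since $p>h$. Unfolding the recurrence gives
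$$
Z^{(h)}=\sum_{m=0}^h\frac1{m!}\,U_h\cdots U_{h-m+1}M^{(h-m)}.
$$
A string $\sigma\in\Lambda_{h-m}$ that agrees with $\tau$ outside the zeros of $\tau$ can be turned into $\tau$ in exactly $m!$ ways, one symbol at a time. No other string can be turned into $\tau$. Hence $Z^{(h)}_\tau=Z_\tau$.

Write $U_k$ as the sum of nine matrices $U_{k,e}$, according to the symbol $e\in[3]^2$ that is changed. Fix the set of positions that hold $0$ or $e$, say $u$ positions, and fix all other symbols. On these strings $U_{k,e}$ is $W_{u,k}$, or has no rows if $u<k$. Thus $U_{k,e}$ is computed by inclusion gates of order at most $d$ and total volume at most $|\Lambda_{k-1}|+|\Lambda_k|$.

\medskip
Summing over $k$ with \eqref{eq:decay} gives the cost of Steps 2 and 3.

\begin{lemma}\label{lem:tile}
Let $p>h$ be prime. From the encodings of its rows and columns, a tile can be computed over $\F_p$ by $O(|\Lambda_h|)$ arithmetic gates together with inclusion gates of order at most $19h$ and total volume $O(|\Lambda_h|)$.
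\end{lemma}

\section{Exploiting Sparsity}\label{sec:sparse}
A direct circuit for an inclusion gate of order $u$ may use about $u$ gates per unit of volume. We reduce this to $O(u^\epsilon)$ for a batch of $2^{O(u)}$ copies. Fix $0<\epsilon<1$ for the whole section.

\subsection{Matchings and Expressions}
For integers $t$ and $J$, to be chosen below, let $\Omega=\{0,1\}^t\times[J]$. The \emph{weight} of $(x,j)\in\Omega$ is the number of ones in $x$, and $j$ is its \emph{copy index}. Let $\Omega_i$ be the set of elements of weight $i$. We view a nonzero entry of a matrix indexed by $\Omega$ as an arc from its column to its row. The matrix has \emph{degree} $\delta\in\{0,1\}$ if every arc increases the weight by exactly $\delta$.

The \emph{raising matrix} $R$ has an arc with coefficient $1$ from $(x,j)$ to $(x',j)$ whenever $x'$ is obtained from $x$ by changing a zero to a one. Its part from $\Omega_{i-1}$ to $\Omega_i$ consists of $J$ copies of $W_{t,i}$.

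A \emph{matching} is a matrix of degree $0$ or $1$ that has no loops and whose arcs are pairwise node-disjoint. The \emph{density} of a matching of degree $0$ is the maximum, over $i$, of the fraction of $\Omega_i$ covered by its arcs. We define \emph{expressions} and their \emph{prices} inductively.
\begin{itemize}
\item A matching of degree $0$ and density $\mu$ has price $\mu^\epsilon$. A matching of degree $1$ has price $1$.
\item If $E$ and $E'$ have the same degree and prices $\pi$ and $\pi'$, then $E+E'$ has price $\pi+\pi'$.
\item If the degrees of $E$ and $E'$ sum to at most $1$, then the commutator $[E,E']=EE'-E'E$ has price $2(\pi+\pi')$.
\end{itemize}
Note that $[E,E']$ equals the product $EE'$ whenever $E'E=0$.

\subsection{A Cheap Expression for the Raising Matrix}
We turn the factorization of Theorem~\ref{thm:sparse} into an expression for $R$. Let $\lambda=\ceil{C\log^C(2t)}$ and $\Delta=\ceil{4^{1/\epsilon}}$.

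\paragraph{Step 1: Factor into Stars}
For $i\in[t]$ let $m_i=\max\bigl(\binom t{i-1},\binom ti\bigr)$. The \emph{home} of $i$ is a weight in $\{i-1,i\}$ that attains this maximum. Pad $W_{t,i}$ with zeros to an $m_i\times m_i$ matrix, apply Theorem~\ref{thm:sparse}, and remove the padding again. By taking direct sums and adding identity factors, we may assume that the number of copies is the same number $J_0$ for all $i$ and that there are exactly $\lambda$ factors. Each factor has at most $\lambda J_0m_i$ nonzeros.

View this factorization as a layered graph. Delete its isolated internal nodes and subdivide every arc, giving one half the old coefficient and the other half coefficient $1$. The resulting graph $G_i$ has $2\lambda+1$ levels, each with at most $2\lambda J_0m_i$ nodes. Each of its $2\lambda$ layers has at most $\lambda J_0m_i$ arcs and is a \emph{star matrix}, meaning that it has at most one nonzero per row or at most one nonzero per column.

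\paragraph{Step 2: Embed the Graphs}
Let $\rho=8\lambda^2+1$ and $J=\rho J_0$, and split $[J]$ into $\rho$ ranges of size $J_0$. Split $[t]$ into four classes, according to the parity of $i$ and whether its home is $i-1$ or $i$. For a range and a class, let $R'$ consist of the arcs of $R$ whose copy index is in the range and which end in $\Omega_i$ for some $i$ in the class. Then $R$ is the sum of at most $4\rho$ such matrices. Fix one of them.

For each $i$ in the class, assign the nodes of $G_i$ to distinct elements of $\Omega$ whose weight is the home of $i$ and whose copy index is outside the range. There are $8\lambda^2J_0m_i$ such elements and at most $6\lambda^2J_0m_i$ nodes, so at least $2\lambda^2J_0m_i$ elements remain \emph{spare}. Different members of the class have different homes, so their graphs and spare elements are disjoint. We can now write
\begin{equation}\label{eq:product}
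R'=S_{2\lambda+2}\cdots S_2S_1.
\end{equation}
The matching $S_1$ sends the columns used by $R'$ to the input levels of the graphs. The matching $S_{2\lambda+2}$ sends the output levels to the rows used by $R'$. One of these two has degree $1$ and the other has degree $0$. The remaining factors are the layers of the graphs, taken together over the class. They are star matrices of degree $0$.

The arcs of $S_r$ go from a set $V_{r-1}$ to a set $V_r$, and the sets $V_0,\ldots,V_{2\lambda+2}$ are pairwise disjoint. For $V_0$ and $V_{2\lambda+2}$ this holds because their weights have different parities. The other sets are disjoint levels placed outside the range.

\paragraph{Step 3: Express the Stars}
Let $S$ be a star matrix from \eqref{eq:product} with at most one nonzero per column. The other case is symmetric. Divide the arcs entering each row into full groups of $\Delta$ arcs and a remainder of fewer than $\Delta$ arcs. Give each full group a spare element of the same weight. Let $T$ consist of the remainders, let $T'$ consist of the arcs of the full groups redirected to their spare elements, and let $S'$ join each of these spare elements to its row with coefficient $1$. Since $T'S'=0$,
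$$
S=T+S'T'=T+[S',T'].
$$
Each of $T$ and $T'$ is a sum of $\Delta$ matchings. The matrix $S'$ is again a star matrix, and in every weight it has at most a $1/\Delta$ fraction of the arcs of $S$. We recurse on $S'$ until no arcs remain. The recursion uses no more spare elements than $S$ has arcs, so there are enough for all $2\lambda$ stars.

The home of $i$ has $\rho J_0m_i\ge2\lambda J_0m_i$ elements. At recursion depth $r\ge0$ there are at most $\lambda J_0m_i/\Delta^r$ arcs in this home. Every matching at that depth therefore has density at most $\Delta^{-r}$ and price at most $4^{-r}$. The price of $S$ is at most
$$
\sum_{r\ge0}2^r\cdot3\Delta\cdot4^{-r}=6\Delta.
$$

\paragraph{Step 4: Replace Products by Commutators}
Bracket the $m=2\lambda+2$ factors of \eqref{eq:product} according to a balanced binary tree. An internal node multiplies $E=S_k\cdots S_{j+1}$ by $E'=S_j\cdots S_i$. The arcs of $E$ end in $V_k$ and those of $E'$ start in $V_{i-1}$. Hence $E'E=0$, and the product equals $[E,E']$. The price of each factor is multiplied by at most $2^{\ceil{\log m}}\le2m$, so $R'$ has an expression of price at most $12\Delta m^2$.

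\begin{lemma}\label{lem:expression}
There are integers $t\ge2$ and $J$, depending only on $\epsilon$, for which $R$ has an expression with rational coefficients and price at most $t^\epsilon/8$.
\end{lemma}
\begin{proof}
The construction gives price at most $4\rho\cdot12\Delta(2\lambda+2)^2=O(\Delta\lambda^4)$. For fixed $\epsilon$ this is polylogarithmic in $t$, so it is at most $t^\epsilon/8$ when $t$ is large enough.
\end{proof}

\subsection{Inclusion Matrices}
Fix $t$, $J$, and the expression from Lemma~\ref{lem:expression}. Let $p_0$ exceed the absolute values of all numerators and denominators of its nonzero coefficients. For every prime $p\ge p_0$, the expression is valid over $\F_p$ and these coefficients remain nonzero.

We apply the expression to many groups of $t$ bits at once. The reason for using commutators is that the terms involving two different groups cancel.

\begin{lemma}\label{lem:inclusion}
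There is a constant $K$, depending only on $\epsilon$, with the following property. For every prime $p\ge p_0$ and all $1\le k\le u$, we can compute $J^u$ copies of $W_{u,k}$ over $\F_p$ with at most $Ku^\epsilon J^u\vol(u,k)$ arithmetic gates.
\end{lemma}
\begin{proof}
We use induction on $u$, with $K\ge t$ chosen at the end. For $u<t$ each row has fewer than $t$ ones, and the direct circuit suffices. Otherwise let $v=\floor{u/t}$ and identify $\{0,1\}^u\times[J]^u$ with
$$
\mathcal X=\Omega^v\times\{0,1\}^{u-tv}\times[J]^{u-v}.
$$
Let $\mathcal X_j$ be the set of elements with $j$ ones in total, and put $V=|\mathcal X_{k-1}|+|\mathcal X_k|=J^u\vol(u,k)$.

For a matrix $M$ indexed by $\Omega$, let $M_{(r)}$ act as $M$ on the $r$th factor of $\mathcal X$ and as the identity on all other factors. Put $\widehat M=\sum_{r=1}^vM_{(r)}$. Matrices acting on different factors commute, so
\begin{equation}\label{eq:lie}
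\widehat{M+M'}=\widehat M+\widehat{M'},\qquad
\widehat{[M,M']}=[\widehat M,\widehat{M'}].
\end{equation}
The map we want is $\widehat R$ from $\mathcal X_{k-1}$ to $\mathcal X_k$, plus the terms that raise one of the $u-tv$ leftover bits. The latter cost at most $tV$ gates.

By \eqref{eq:lie} we can apply $\widehat R$ by following the expression. A sum calls each operand once, and a commutator calls each operand twice. All degrees are nonnegative and the total degree is $1$, so every intermediate vector is indexed by $\mathcal X_{k-1}$ or $\mathcal X_k$. We claim that one call to $\widehat M$, for a matching $M$ of price $\pi$, costs at most
\begin{equation}\label{eq:call}
4\pi Kv^\epsilon V
\end{equation}
gates.

Call one of the first $v$ coordinates of an element of $\mathcal X$ \emph{active} if it is an endpoint of an arc of $M$. Partition $\mathcal X$ by fixing the active positions, the arc at each of them, the inactive coordinates, and the leftover bits. A part with $u'$ active positions is a copy of $\{0,1\}^{u'}\times[J]^{u-v}$, where $0$ stands for the tail of an arc and $1$ for its head. The map $\widehat M$ preserves each part and raises its $r$th bit with some nonzero coefficient $\theta_r$.

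Divide the input at $x\in\{0,1\}^{u'}$ by $\prod_r\theta_r^{x_r}$, and multiply the output at $x$ by the same number. Between these two scalings all coefficients are $1$. The map from level $k'-1$ to level $k'$ of the part is then $J^{u-v}$ copies of $W_{u',k'}$. We have $u'\le v<u$, and $v\le u-v$ because $t\ge2$. Hence the number of copies is a multiple of $J^{u'}$, and the induction hypothesis applies. Parts with $u'=0$ need no gates.

Suppose that $M$ has degree $1$. Each part meets $\mathcal X_{k-1}$ and $\mathcal X_k$ in at most two consecutive levels, and only the map between these is needed. Including the scalings, the cost is at most $(Kv^\epsilon+1)V$. This satisfies \eqref{eq:call} with $\pi=1$.

Suppose that $M$ has degree $0$ and density $\mu$, and that the call is on $\mathcal X_j$. Each part is either contained in $\mathcal X_j$ or disjoint from it. Every level of a part occurs in at most two inclusion matrices, so the cost per element of the part is at most $4K(u')^\epsilon$, including the scalings. Choose an element of $\mathcal X_j$ uniformly. Conditioned on the weights of its first $v$ coordinates, each of them is uniform in its set $\Omega_i$ and thus active with probability at most $\mu$. The average of $u'$ is therefore at most $\mu v$. By concavity, the average of $(u')^\epsilon$ is at most $(\mu v)^\epsilon$. This proves \eqref{eq:call} with $\pi=\mu^\epsilon$.

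The price of the expression is the sum of the prices of its matchings, each counted once per call. All calls to matchings together thus cost at most
$$
4\cdot\frac{t^\epsilon}{8}\cdot Kv^\epsilon V\le\frac12Ku^\epsilon V.
$$
The vector additions and subtractions and the leftover bits cost at most $K_0V$, where $K_0\ge t$ depends only on $t$ and the fixed expression. Taking $K=2K_0$ completes the induction.
\end{proof}

\subsection{The Circuit}
Different tiles supply the independent copies required by Lemma~\ref{lem:inclusion}.

\begin{theorem}\label{thm:lookup}
For every $0<\epsilon<1$ there is a constant $c$ such that, for all $\ell\ge1$ and $N\ge2^{c\ell}$, every $\Lookup_f$ on $\ell$-bit strings has a Boolean circuit of size $O(N^2\ell^\epsilon\log^2(2\ell))$.
\end{theorem}
\begin{proof}
Let $h=\ceil{\ell/2}$ and $d=19h$, and let $p$ be the least prime greater than both $h$ and $p_0$. Then $p=O(\ell)$. For $c$ large enough, $N\ge J^d|\Lambda_h|$. We may therefore pad $N$ to a multiple of $J^d|\Lambda_h|$, at most doubling it. The product $AB$ of Section~\ref{sec:lookup} splits into $N^2/|\Lambda_h|$ tiles, and this number is a multiple of $J^d$.

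Building $A$ and $B$ and encoding all their groups takes $N2^{O(h)}$ Boolean gates. This is $O(N^2)$ for $c$ large enough. Run one copy of the circuit of Lemma~\ref{lem:tile} for each tile. An inclusion gate of order $u\le d$ in that circuit now occurs in a multiple of $J^u$ copies, and none of these copies depends on another. Going through the inclusion gates in topological order, replace all copies of each by the circuits of Lemma~\ref{lem:inclusion}. The result has $O(d^\epsilon|\Lambda_h|)$ arithmetic gates per tile, and hence $O(N^2\ell^\epsilon)$ in total. Each is simulated by $O(\log^2p)$ Boolean gates.
\end{proof}

Apply Theorem~\ref{thm:lookup} with $\epsilon/2$ in place of $\epsilon$ and insert the bound into Lemma~\ref{lem:reduction}. The circuits for edit distance and LCS length have size
$$
O\left(\frac{n^2(\log\log n)^7}{\log^{1-\epsilon/2}n}\right)
=O\left(\frac{n^2}{\log^{1-\epsilon}n}\right),
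$$
which proves Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{AHVW} A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams. Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made. In \emph{Proc. STOC}, 2016.
\bibitem{Abrahamson} K.~Abrahamson. Generalized string matching. \emph{SIAM J. Comput.}, 16(6), 1987.
\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. An $O(n\log n)$ sorting network. In \emph{Proc. STOC}, 1983.
\bibitem{Alman} J.~Alman. Preprint, 2026, Lemma 5.3 and Appendix C. Cited through~\cite{Ye}, where it is reference [Alm26b].
\bibitem{AVW} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{AALM} A.~Apostolico, M.~J. Atallah, L.~L. Larmore, and S.~McFaddin. Efficient parallel algorithms for string editing and related problems. \emph{SIAM J. Comput.}, 19(5), 1990.
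\bibitem{ADKF} V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Farad\v{z}ev. On economical construction of the transitive closure of a directed graph. \emph{Soviet Math. Dokl.}, 11, 1970.
\bibitem{Batcher} K.~E. Batcher. Sorting networks and their applications. In \emph{Proc. AFIPS Spring Joint Computer Conference}, 1968.
\bibitem{Bille} P.~Bille. Faster approximate string matching for short patterns. arXiv:0811.3490, 2008.
\bibitem{BFC} P.~Bille and M.~Farach-Colton. Fast and compact regular expression matching. \emph{Theoret. Comput. Sci.}, 409(3), 2008.
\bibitem{Coppersmith} D.~Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J. Comput.}, 11(3), 1982.
\bibitem{CLZ} M.~Crochemore, G.~M. Landau, and M.~Ziv-Ukelson. A subquadratic sequence alignment algorithm for unrestricted scoring matrices. \emph{SIAM J. Comput.}, 32(6), 2003.
\bibitem{Grabowski} S.~Grabowski. New tabulation and sparse dynamic programming based techniques for sequence similarity problems. \emph{Discrete Appl. Math.}, 212, 2016.
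\bibitem{MP} W.~J. Masek and M.~S. Paterson. A faster algorithm computing string edit distances. \emph{J. Comput. System Sci.}, 20(1), 1980.
\bibitem{OpenAI} OpenAI. Finite tensor savings and exact Fourier circuits. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{Thin} Optimal bilinear complexity for thin rectangular matrix multiplication. arXiv:2612.07975, 2026.
\bibitem{Paul} W.~J. Paul. Realizing Boolean functions on disjoint sets of variables. \emph{Theoret. Comput. Sci.}, 2(3), 1976.
\bibitem{Schonhage} A.~Sch\"onhage. Partial and total matrix multiplication. \emph{SIAM J. Comput.}, 10(3), 1981.
\bibitem{Tiskin} A.~Tiskin. Semi-local string comparison: algorithmic techniques and applications. \emph{Math. Comput. Sci.}, 1(4), 2008.
\bibitem{WF} R.~A. Wagner and M.~J. Fischer. The string-to-string correction problem. \emph{J. ACM}, 21(1), 1974.
\bibitem{Ye} L.~Ye. Depth--size tradeoffs for the Walsh--Hadamard transform. arXiv:2612.27217, 2026.
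\end{thebibliography}

\end{document}
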